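\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

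\title{Optimal dimension-free local laws for sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bx_1,\dots,\bx_n$ be independent observations in a Hilbert space with trace-class covariance $\Sigma$. Cheng~\cite{cheng} recently approximated the spectral law of their Gram matrix by a deterministic law under a spectral stability condition, and asked for the optimal local law. We prove it for every $\Sigma$, every $n$ and every spectral parameter $z\notin[0,\infty)$: the Stieltjes transforms of the two laws differ in $L^p$ by at most $Cp/(n\dist(z,[0,\infty)))$. We also show that their Kolmogorov distance is $O(\log n/n)$ with high probability. Both orders are optimal.

The first bound needs $2+\eps$ moments of quadratic forms in the observations, and the second needs two. Neither assumes any regularity of the limiting density, and to our knowledge both are new for general covariances even in the proportional regime. The proof adds one observation at a time. A logistic equation for the Frobenius norm of the resolvent shows that the errors from all scales have a bounded sum, and a John--Nirenberg argument supplies exponential tails.
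\end{abstract}

\section{Introduction}

The eigenvalues of the Gram matrix $\bX\bX^*=(\langle\bx_i,\bx_j\rangle)_{i,j\le n}$ govern kernel methods, principal components and linear regression. When the observations lie in a fixed Hilbert space, the population eigenvalues decay to zero. The bulk of the sample spectrum then moves with $n$, and its deterministic approximation may have many components and nearly degenerate edges. The usual local laws of random matrix theory exclude these features by assumption.

Let $\wh\mu_n$ be the empirical spectral law of $\bX\bX^*$ and $\mu_n$ its deterministic equivalent, with Stieltjes transforms $\wh s_n$ and $s_n$. Write $|z_-|=\dist(z,[0,\infty))$. For features satisfying a Hanson--Wright inequality, Cheng~\cite[Theorem~1]{cheng} proved that
\begin{equation}\label{eq:old}
\|\wh s_n(z)-s_n(z)\|_{L^p}=O\Big(\frac{p^2\Lambda_n(z)^{17}}{n|z|}\Big),\qquad 2\le p=O(\log n),
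\end{equation}
provided that $n=\Omega(\Lambda_n(z)^{16})$ and $|z_-|$ is at least a negative power of $n$. The stability parameter $\Lambda_n(z)\ge|z|/|z_-|$ also involves the tail of the population spectrum. For power law spectra, \eqref{eq:old} resolves a fraction $n^{-\delta}$ of the bulk width for $\delta<1/17$, while the eigenvalue spacing corresponds to $\delta=1$. The first open problem in~\cite[Section~6]{cheng} is to make both the error and the sample size condition linear in $\Lambda_n(z)$ up to logarithms, if possible under quadratic concentration alone.

\subsection{Our contributions}
We solve this problem, without the logarithms and without a sample size condition.
\begin{enumerate}
\item \emph{A local law for every covariance.} Theorem~\ref{thm:main}.(i) replaces the right side of \eqref{eq:old} by $Cp/(n|z_-|)$. The constant depends only on a moment bound for quadratic forms. The same holds for resolvent traces with any bounded weight.
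\item \emph{Optimal eigenvalue counts.} Theorem~\ref{thm:main}.(ii) shows that, with high probability, the number of eigenvalues in every interval is within $O(\log n)$ of its prediction. For independent coordinates, four moments suffice.
\item \emph{An interpolation without loss across scales.} In Section~\ref{sec:path} we prove both results for a sum of independent rank-one matrices plus an arbitrary matrix with negative imaginary part. This class is closed under conditioning on part of the sample, which is essential to the proof.
\end{enumerate}

\subsection{Related work}
\begin{description}
\item[Local laws in the proportional regime.] The global law is due to Marchenko and Pastur~\cite{mp}. The averaged local law with error $n^{\eps}/(n\Im z)$ was proved in~\cite{py} for identity covariance and in~\cite{ky} for general covariance. Fan, Ma, Paquette and Wang~\cite{fmpw} obtained it from concentration of quadratic forms, and Ma and Misiakiewicz~\cite{mm} obtained the anisotropic law from the same hypothesis. The results for general covariance assume $d\asymp n$, a nondegenerate $\Sigma$ and a regular spectral domain. We need none of these. On the other hand, \cite{fmpw,mm} allow a factor $n^\eps$ in the concentration hypothesis, and their entrywise, anisotropic and outside-the-spectrum estimates do not follow from ours. At a fixed distance from $[0,\infty)$, the rate $1/n$ is known under four moments~\cite{sd}.

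\item[Sharp rates.] Logarithmic losses were removed from the local law for Wigner matrices in~\cite{cms}, and for square matrices with i.i.d.\ entries in~\cite{km}. Kolmogorov rates appear in~\cite{gt} for identity covariance and in~\cite{chouard} for dependent coordinates. Bourgade, Lopatto and Zeitouni~\cite{blz} identified $\log n/n$ as the rigidity scale in the bulk of a Wigner matrix.

\item[Interpolation methods.] Adding samples one at a time while moving a spectral parameter is the method of Cheng and Montanari~\cite{cm} and of Cheng~\cite{cheng}. Our path is the linear path discussed in~\cite[Section~5.2]{cheng}. The idea is close to the barrier method~\cite{bss,sv} and to the method of characteristics~\cite{hl,vsw}. Passing to small heights by monotonicity is standard in the local law literature, and our tail bound adapts the martingale proof of the John--Nirenberg inequality~\cite{jn,garsia}.
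\end{description}

\paragraph{Notation.} We write $\C_+$ for the open upper half-plane, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\Im A=(A-A^*)/(2\iu)$. Scalars stand for multiples of the identity $I$, and logarithms take their principal values. The constants $C,C_1,C_2$ and those in $O(\cdot)$ depend only on $q$ and $C_{\bx}$ from Assumption~\ref{as:q}. The value of $C$ may change from line to line.

\section{Model and main results}\label{sec:main}

\subsection{Model setup}
Let $\Sigma=\sum_{j\le d}\sigma_j\boldsymbol u_j\boldsymbol u_j^*$ act on a real Hilbert space with orthonormal basis $(\boldsymbol u_j)$, where $1\le d\le\infty$, $\sigma_j>0$ and $\sum_j\sigma_j<\infty$. The observations are $\bx_i=\sum_j\sqrt{\sigma_j}z_{ij}\boldsymbol u_j$, and $\bX$ is the operator with rows $\bx_i^*$.

\begin{assumption}[Quadratic forms]\label{as:q}
The real sequences $\bz_i=(z_{ij})_{j\le d}$ are independent and satisfy $\E\bz_i\bz_i^*=I$. There are $q\ge2$ and $C_{\bx}>0$ such that
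\[
\|\bz_i^*N\bz_i-\Tr N\|_{L^q}\le C_{\bx}\|N\|_F
\]
for every $i$ and every complex matrix $N$ with finitely many nonzero entries.
\end{assumption}

The $\bz_i$ need not have the same law. The feature assumption of~\cite{cheng} implies Assumption~\ref{as:q} for every $q$, by integrating the Hanson--Wright tail. Independent centered coordinates with bounded moments of order $2q$ also satisfy it~\cite[Lemma~B.26]{bs}.

For $z\in\C_+$, the equation
\begin{equation}\label{eq:mp}
s_n(z)^{-1}=-z+\sum_j\frac{\sigma_j}{1+n\sigma_js_n(z)}
\end{equation}
has a unique solution in $\C_+$, and $s_n(z)=\int(x-z)^{-1}\mu_n(\de x)$ for a probability measure $\mu_n$ on $[0,\infty)$~\cite[Lemma~A.4]{cheng}. The integral defines $s_n$ on $\C\setminus[0,\infty)$. We put
\[
\wh s_n(z)=\frac1n\Tr(\bX\bX^*-z)^{-1}\qquad\text{and}\qquad \Pi(z)=-z^{-1}\big(I+ns_n(z)\Sigma\big)^{-1}.
\]
The difference $(\bX^*\bX-z)^{-1}-\Pi(z)$ is trace-class, and its trace is $n(\wh s_n(z)-s_n(z))$ by \eqref{eq:mp}.

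\subsection{Main result: The local law and eigenvalue counts}
\begin{theorem}[Optimal deterministic equivalents of the spectrum]\label{thm:main}
Under Assumption~\ref{as:q}, there is $C=C(q,C_{\bx})$ such that the following hold for every $\Sigma$ and every $n\ge1$.
\begin{enumerate}
\item[(i)] If $q>2$, then for all $z\in\C\setminus[0,\infty)$ and $p\ge1$,
\begin{equation}\label{eq:local}
\|\wh s_n(z)-s_n(z)\|_{L^p}\le\frac{Cp}{n|z_-|}.
\end{equation}
More generally, every bounded deterministic operator $Q$ satisfies
\begin{equation}\label{eq:weighted}
\big\|\Tr\big[Q\big((\bX^*\bX-z)^{-1}-\Pi(z)\big)\big]\big\|_{L^p}\le\frac{Cp\|Q\|}{|z_-|}.
\end{equation}
\item[(ii)] If $q\ge2$, then for every $t\ge0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:kol}
\sup_{E\text{ an interval}}|\wh\mu_n(E)-\mu_n(E)|\le\frac{C(\log(n+1)+t)}{n}.
\end{equation}
\end{enumerate}
\end{theorem}

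The proof is in Appendix~\ref{app:main}. Since $1/|z_-|\le\Lambda_n(z)/|z|$, the bound \eqref{eq:local} implies \eqref{eq:old} with $p\Lambda_n(z)$ in place of $p^2\Lambda_n(z)^{17}$. Likewise, \eqref{eq:weighted} lowers the exponent from $23$ to $1$ in the operator norm bound for the relative-resolvent trace in~\cite[Theorem~4]{cheng}. For $E\subset[0,\infty)$, the interval bound of~\cite[Theorem~1.(ii)]{cheng} is at least of order $h/(n\eta)+\eta/h$ in its smoothing parameters $h,\eta$. It is therefore never smaller than order $n^{-1/2}$.

\begin{remark}[Both orders are optimal]
For \eqref{eq:local}, take Gaussian data with $d=1$, $\sigma_1=1$ and $z=n+\iu\sqrt n$. The only nonzero eigenvalue is a $\chi^2_n$ variable. After a deterministic shift, $n|z_-|\wh s_n(z)$ converges in law to $(\sqrt2Z-\iu)^{-1}$ with $Z$ standard normal, so the error is not $o(1/(n|z_-|))$.

For \eqref{eq:kol}, take Gaussian data with $\Sigma=I_d$ and let $d\to\infty$ at fixed $n$. Then $(\bX\bX^*-d)/\sqrt{nd}$ converges in law to an $n\times n$ GOE matrix, and by \eqref{eq:mp} the rescaled $\mu_n$ converges to the semicircle law. For the GOE, the Kolmogorov distance to the semicircle law is at least $c\log n/n$ with probability $1-o(1)$~\cite[Theorem~1.2]{blz}. The same lower bound thus holds here when $d$ grows fast enough with $n$.
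\end{remark}

\section{Applications}\label{sec:app}

\paragraph{Power and critical laws.} Let $q>2$. For any bulk width $a_n>0$ and real shift $b_n$, Theorem~\ref{thm:main}.(i) gives
\[
\big\|a_n(\wh s_n-s_n)(b_n+a_n\zeta)\big\|_{L^p}\le\frac{Cp}{nh},\qquad h=\Im\zeta>0.
\]
For $\sigma_j=j^{-1-\alpha}$ and $\sigma_j=j^{-1}(1+\log j)^{-1-\beta}$, the bounds in~\cite[Appendix~B.3]{cheng} are $p^2(\log n)^{34}/(nh^{17})$ and $p^2(\log n)^{50}/(nh^{17})$, in the interior of the bulk. Our error vanishes as soon as $nh\to\infty$, at every energy, and its constant does not depend on $\alpha$ or $\beta$.

\paragraph{Rigidity and nonsmooth statistics.} Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\bX\bX^*$. Put $F(x)=\mu_n((-\infty,x])$ and $F^{-1}(u)=\inf\{x\in\mathbb R:F(x)\ge u\}\in[-\infty,\infty]$.

\begin{proposition}\label{prop:app}
Let Assumption~\ref{as:q} hold, and set $D=C(\log(n+1)+t)$. With probability at least $1-e^{-t}$, the following hold simultaneously.
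\begin{enumerate}
\item[(i)] $F^{-1}((j-D)/n)\le\lambda_j\le F^{-1}((j+D)/n)$ for every $j\le n$.
\item[(ii)] $|\Tr f(\bX\bX^*)-n\int f\,\de\mu_n|\le D\,\mathrm{TV}(f)$ for every real $f$ of bounded variation on $[0,\infty)$.
\item[(iii)] $|\wh s_n(z)-s_n(z)|\le\pi D/(n|z_-|)$ for every $z\notin[0,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Work on the event \eqref{eq:kol}. Applying it to half-lines gives (i). For (ii), write $f$ as a difference of monotone functions and integrate over their level sets, which are intervals. For (iii), integrate by parts and use $\int_0^\infty|x-z|^{-2}\de x\le\pi/|z_-|$.
\end{proof}

For a spectral filter $\varphi$, taking $f(x)=(x/n)\varphi(x/n)$ in (ii) gives its degrees of freedom, and $f^2$ gives its in-sample variance. This covers principal component regression, uniformly over the cutoff.

\section{The interpolation along a linear path}\label{sec:path}

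\subsection{A model that is closed under conditioning}
In this section $d<\infty$. Let $\cD$ be the set of complex $d\times d$ matrices $A$ with $B:=-\Im A\succ0$. We call $Q$ \emph{admissible} for $A$ if $\|B^{-1/2}QB^{-1/2}\|\le1$. It stays admissible when $B$ increases. Put $W_k=\sum_{i\le k}\bz_i\bz_i^*$ and $R_k(A)=(A+W_k)^{-1}$. Let $\cF_k=\sigma(\bz_1,\dots,\bz_k)$ and $\E_k=\E[\,\cdot\mid\cF_k]$. The sample covariance corresponds to $A=-z\Sigma^{-1}$, and conditioning on $\cF_k$ replaces $A$ by $A+W_k$ without changing $B$.

\begin{lemma}\label{lem:det}
For $A\in\cD$ and $k\ge0$, the equation $g=\Tr(A+k/(1+g))^{-1}$ has a unique solution $g=g_k(A)$ in $\C_+$. It is holomorphic in $A$.
\end{lemma}

Let $\delta_k(A)=1/(1+g_k(A))$ and $M_k(A)=(A+k\delta_k(A))^{-1}$. The spectrum of any $H\in\cD$ lies in the open lower half-plane, so $\cL(H)=\Tr\log H$ is holomorphic on $\cD$. With $\delta=\delta_n(A)$, define the errors
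\begin{align*}
U_n^Q(A)&=\Tr\big[Q(R_n(A)-M_n(A))\big],\\
\cE_n(A)&=\cL(A+W_n)-\cL(A+n\delta)+n(\log\delta+1-\delta).
\end{align*}
The last expression is stationary in $\delta$, because $\Tr M_n(A)=1/\delta-1$. Hence
\begin{equation}\label{eq:deriv}
\frac{\de}{\de t}\cE_n(A+tQ)\Big|_{t=0}=U_n^Q(A).
\end{equation}

\begin{theorem}[The additive model]\label{thm:add}
Let Assumption~\ref{as:q} hold, and let $A\in\cD$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $q>2$, then $\|U_n^Q(A)\|_{L^p}\le Cp$ for all admissible $Q$ and all $p\ge1$.
\item[(ii)] If $q\ge2$, then $\P\big(|\Im\cE_n(A)|>C(\log(n+1)+t)\big)\le e^{-t}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

We prove it in Appendix~\ref{app:add} from two reductions and two estimates along a path. The first reduction lets us raise the spectral height until about $L$ eigenvalues are resolved, at a cost of order $L$. The second shows that a bound with constant probability is enough. Both are proved in Appendix~\ref{app:tech}.

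\begin{lemma}[Raising the height]\label{lem:raise}
Let $A\in\cD$, let $Q$ be admissible, and let $L>0$. If $d\le L$, then $|U_n^Q(A)|\le2L$ and $|\Im\cE_n(A)|\le2\pi L$. If $d>L$, there is a deterministic $y>0$ such that $A'=A-\iu y$ satisfies $y\Im g_n(A')=L$ and
\begin{align*}
|U_n^Q(A)|&\le|U_n^Q(A')|+|U_n^{yI}(A')|+2L,\\
|\Im\cE_n(A)|&\le|\Im\cE_n(A')|+5|U_n^{yI}(A')|+2\pi L.
\end{align*}
\end{lemma}

\begin{lemma}[From constant probability to all moments]\label{lem:jn}
Fix $B\succ0$, an admissible $Q$, an integer $n\ge0$ and $\Gamma\ge1$. Suppose that $\P(|U_j^Q(A)|>\Gamma)\le1/8$ for all $j\le n$, all $A$ with $-\Im A=B$, and all families of vectors satisfying Assumption~\ref{as:q} with the given $q,C_{\bx}$. Then in all these cases $\|U_j^Q(A)\|_{L^p}\le C_0\Gamma p$ for $p\ge1$, where $C_0\ge1$ is absolute.
\end{lemma}

\subsection{The path and its stability}
Fix a triple $(n,A,v)$ with $A\in\cD$ and $0<v\le\lambda_{\min}(B)$. Write $g=g_n(A)$ and $\delta=\delta_n(A)$. For $0\le k\le n$, let
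\[
A_k=A+(n-k)\delta\qquad\text{and}\qquad v_k=v+(n-k)|\Im\delta|.
\]
Then $-\Im A_k\succeq v_k$, and $g_k(A_k)=g$ by uniqueness. Thus the path of $(k,A_k,v_k)$ is an initial segment of the path of $(n,A,v)$. We use the parameters
\[
\theta=|\delta|\Im g=\frac{|\Im\delta|}{|\delta|}\in(0,1],\qquad
\tau_k=\frac{v_k}{|\Im\delta|}=\tau_n+n-k,\qquad
\ell_k=v_k\Im g=\theta^2\tau_k.
\]
Here $\tau_k$ is an effective remaining time, and $\ell_k$ is the predicted number of eigenvalues resolved at height $v_k$. The error along the path is
\[
Y_k=\frac{\delta}{|\delta|}U_k^{v_kI}(A_k),\qquad Y_0=0.
\]
Our first estimate loses a constant on each dyadic range of $\tau_k$. This is the right order for eigenvalue counts.

\begin{proposition}[Stability with a logarithmic loss]\label{prop:short}
Let $q\ge2$. There is $C_1\ge2$ such that, if $u\ge1$ and $\ell_n\ge C_1u$, then for $0\le j\le n$,
\begin{align}
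\P\Big(\max_{j\le k\le n}|Y_k|>u\,\Big|\,\cF_j\Big)&\le\exp\big(|Y_j|+C_1+C_1\log(\tau_j/\tau_n)-u/2\big),\label{eq:shortY}\\
\P\big(|Y_n|>u\text{ or }|\Im\cE_n(A)|>u\big)&\le3\exp\big(C_1+C_1\log(n+1)-u/2\big).\label{eq:shortE}
\end{align}
\end{proposition}

The second estimate has no such loss. It assumes a bound for smaller sample sizes and returns a constant that does not depend on that bound.

\begin{proposition}[Stability without loss]\label{prop:long}
Let $q>2$ and $a\ge3$. Suppose that
\begin{equation}\label{eq:H}
\|U_j^{v'I}(A')\|_{L^p}\le ap\quad\text{for all }j<n,\ p\ge1,\ A'\in\cD,\ 0<v'\le\lambda_{\min}(-\Im A').
\end{equation}
If $\ell_n\ge a^4$, then $\E|U_n^Q(A)|\le C_2$ for every admissible $Q$, where $C_2$ does not depend on $a$.
\end{proposition}

The reason is as follows. Let $r_k$ be the squared Frobenius norm of the resolvent at step $k$, multiplied by $|\delta|^2\tau_k$. The Ward identity keeps $r_k$ essentially in $[0,1]$. We show that step $k$ contributes about $\sqrt{r_k(1-r_k)}/\tau_k$ to the error. In the time $s=-\log\tau_k$, the process $r_k$ approximately solves $\de r/\de s=-r(1-r)$. The total error is therefore comparable to $\int_0^1\de r/\sqrt{r(1-r)}=\pi$, however many scales the path crosses.

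\section{Discussion}
Theorem~\ref{thm:main} settles the averaged local law in the dimension-free setting. We list what it leaves open.
\begin{description}
\item[The endpoint $q=2$.] Here Proposition~\ref{prop:app}.(iii) gives the local law with one logarithm. We do not know whether it can be removed. The condition $q>2$ enters only in the last part of the proof of Proposition~\ref{prop:long}.
\item[Prediction risk.] We do not improve the risk bounds of~\cite[Theorem~2]{cheng}. They rest on traces weighted by $\Sigma$ and on mixed resolvents, for which \eqref{eq:weighted} is not sufficient.
\item[Extreme eigenvalues.] The bound \eqref{eq:kol} allows $O(\log n)$ eigenvalues outside the support of $\mu_n$. Locating the smallest eigenvalue requires a different estimate.
\end{description}

\begin{thebibliography}{99}\small
\bibitem{bs} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.
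\bibitem{bss} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{blz} P.~Bourgade, P.~Lopatto and O.~Zeitouni. Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices. arXiv:2312.13335.
\bibitem{cms} C.~Cacciapuoti, A.~Maltsev and B.~Schlein. Bounds for the Stieltjes transform and the density of states of Wigner matrices. arXiv:1311.0326.
\bibitem{cheng} C.~Cheng. Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254.
\bibitem{cm} C.~Cheng and A.~Montanari. Dimension free ridge regression. \emph{Ann. Statist.} 52, 2024.
\bibitem{chouard} C.~Chouard. Quantitative deterministic equivalent of sample covariance matrices with a general dependence structure. arXiv:2211.13044.
\bibitem{fmpw} Z.~Fan, R.~Ma, E.~Paquette and Z.~Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
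\bibitem{garsia} A.~M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.
\bibitem{gt} F.~G\"otze and A.~Tikhomirov. On the rate of convergence to the Marchenko--Pastur distribution. arXiv:1110.1284.
\bibitem{hl} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175, 2019.
\bibitem{jn} F.~John and L.~Nirenberg. On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14, 1961.
\bibitem{km} A.~Kafetzopoulos and A.~Maltsev. Local Marchenko--Pastur law at the hard edge of the sample covariance ensemble. arXiv:2206.01971.
\bibitem{ky} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem{mm} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
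\bibitem{mp} V.~A. Marchenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} 1, 1967.
\bibitem{py} N.~S. Pillai and J.~Yin. Universality of covariance matrices. arXiv:1110.2501.
\bibitem{vsw} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24, 2019.
\bibitem{sv} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with $2+\eps$ moments. \emph{Ann. Probab.} 41, 2013.
\bibitem{sd} T.~Stark and N.~D\"ornemann. Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087.
\end{thebibliography}

\appendix

\section{Technical lemmas}\label{app:tech}

For $H\in\cD$ and $R=H^{-1}$, we have $\|R\|\le1/\lambda_{\min}(-\Im H)$ and the Ward identity
\begin{equation}\label{eq:ward}
\Im R=R^*(-\Im H)R=R(-\Im H)R^*.
\end{equation}
Suppose that $-\Im H=B+c$ with $c\ge0$, and that $\|B^{-1/2}QB^{-1/2}\|\le1$. Then $\Tr R^*BR=\Tr RBR^*$, and Cauchy--Schwarz gives
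\begin{equation}\label{eq:cs}
|\Tr RQR|\le\Tr R^*BR,\qquad |\bz^*RQR\bz|\le\Im\bz^*R\bz\quad\text{for every vector }\bz.
\end{equation}
By the Sherman--Morrison formula and the second bound, adding $\bz\bz^*$ to $H$ changes $\Tr QH^{-1}$ by at most $1$.

\subsection{Proof of Lemma~\ref{lem:det}}
Let $v=\lambda_{\min}(B)$. The closed disk $\{g:\Im g\ge v|g|^2/d\}$ does not contain $-1$. For $g$ in this disk, $M=(A+k/(1+g))^{-1}$ satisfies $\Im\Tr M\ge v\|M\|_F^2\ge v|\Tr M|^2/d$. Brouwer's theorem gives a fixed point, and it lies in $\C_+$ because $M\ne0$. At any fixed point in $\C_+$, with $\delta=1/(1+g)$, the identity \eqref{eq:ward} gives
\begin{equation}\label{eq:beta}
\beta:=1-k|\delta|^2\|M\|_F^2=\frac{\Tr M^*BM}{\Im g}>0.
\end{equation}
Two fixed points satisfy $g-g'=k\delta\delta'\Tr(MM')(g-g')$, so they coincide by Cauchy--Schwarz. Since $|1-k\delta^2\Tr M^2|\ge\beta$, the implicit function theorem gives holomorphy.\qed

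\subsection{Proof of Lemma~\ref{lem:raise}}
For $y\ge0$, evaluate $R=R_n$, $M=M_n$, $G=\Tr R$, $g=g_n$, $\delta=\delta_n$ and $\beta$ at $A-\iu y$. A prime on these quantities denotes the derivative in $y$.

\paragraph{Part I: Weighted traces.} We have $R'=\iu R^2$. By \eqref{eq:ward} and \eqref{eq:cs},
\[
(y\Im G)'=\Tr R^*BR+y\|R\|_F^2+y\Re\Tr R^2\ge\Tr R^*BR\ge|\Tr QR'|.
\]
Differentiating the fixed point equation gives $M'=\iu M^2/(1-n\delta^2\Tr M^2)$. By \eqref{eq:beta}, $\beta\Im g=\Tr M^*(B+y)M$. Therefore
\[
(y\Im g)'\ge\Im g-\beta^{-1}y\|M\|_F^2=\beta^{-1}\Tr M^*BM\ge|\Tr QM'|.
\]
Integrating from $0$ to $y$, we obtain
\begin{equation}\label{eq:raiseU}
|U_n^Q(A)-U_n^Q(A-\iu y)|\le y\Im G+y\Im g\le2y\Im g+y|G-g|.
\end{equation}

\paragraph{Part II: The determinant.} Let $f(w)$ be either $\Tr R_n(A-w)$ or $g_n(A-w)$. It maps $\C_+$ holomorphically to itself, and $-\iu yf(\iu y)\to d$ as $y\to\infty$. Hence it is the Stieltjes transform of a positive measure. For real $\lambda\ne0$ and $\alpha=\arctan(y/\lambda)$,
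\[
\Big|\int_0^y\frac{\lambda\,\de s}{\lambda^2+s^2}-\frac{y\lambda}{\lambda^2+y^2}\Big|=|\alpha-\sin\alpha\cos\alpha|\le\pi\sin^2\alpha=\frac{\pi y^2}{\lambda^2+y^2}.
\]
It follows that $|\int_0^y\Re f(\iu s)\de s-y\Re f(\iu y)|\le\pi y\Im f(\iu y)$. By \eqref{eq:deriv}, the derivative of $\Im\cE_n(A-\iu y)$ is $-\Re(G-g)$. Thus
\begin{equation}\label{eq:raiseE}
|\Im\cE_n(A)-\Im\cE_n(A-\iu y)|\le2\pi y\Im g+(1+\pi)y|G-g|.
\end{equation}

The function $y\Im g$ increases continuously from $0$ to $d$. If $d>L$, choose $y$ with $y\Im g=L$ in \eqref{eq:raiseU} and \eqref{eq:raiseE}. If $d\le L$, let $y\to\infty$. Then $\delta\to1$, and $U_n^Q(A-\iu y)$, $\cE_n(A-\iu y)$ and $y(G-g)$ all tend to zero.\qed

\subsection{Proof of Lemma~\ref{lem:jn}}
Fix $j\le n$ and put $u_k=\Tr QM_{j-k}(A+W_k)$ for $0\le k\le j$. This process is adapted, and $u_j-u_0=U_j^Q(A)$. The hypothesis, applied to $A+W_k$ and $\bz_{k+1},\dots,\bz_j$, gives
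\begin{equation}\label{eq:bmo}
\P(|u_j-u_k|>\Gamma\mid\cF_k)\le1/8.
\end{equation}
Let $u_j'$ be $u_j$ with $\bz_k$ replaced by an independent copy. Then $|u_j-u_j'|\le2$ by the remark after \eqref{eq:cs}. Given $\cF_k$, each of the events $|u_j-u_k|\le\Gamma$ and $|u_j'-u_{k-1}|\le\Gamma$ has probability at least $7/8$. They intersect, so $|u_k-u_{k-1}|\le2\Gamma+2$ almost surely.

Set $T_0=0$, and let $T_{s+1}$ be the first $k>T_s$ with $|u_k-u_{T_s}|>2\Gamma$, or $\infty$ if there is none. If $T_{s+1}<\infty$, then with conditional probability at least $7/8$ we have $|u_j-u_{T_{s+1}}|\le\Gamma$, and hence $|u_j-u_{T_s}|>\Gamma$. By \eqref{eq:bmo}, $\P(T_{s+1}<\infty\mid\cF_{T_s})\le1/7$ on $\{T_s<\infty\}$. Between consecutive stopping times the process moves by at most $4\Gamma+2\le6\Gamma$. Therefore $\P(|u_j-u_0|>6\Gamma s)\le7^{-s}$ for every integer $s\ge1$, and integration proves the claim.\qed

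\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
We deduce the theorem from Theorem~\ref{thm:add}. Write $\eta=\Im z$.

\paragraph{Part I: Finite dimension and $\eta>0$.} Take $A=-z\Sigma^{-1}$, so that $B=\eta\Sigma^{-1}$. By \eqref{eq:mp}, $\mu_n$ is not the point mass at zero, so $\Im(zs_n(z))>0$. Equation \eqref{eq:mp} also says that $\delta=-zs_n(z)$ solves $1/\delta-1=\Tr(A+n\delta)^{-1}$. Hence $\delta=\delta_n(A)$, and
\[
R_n(A)-M_n(A)=\Sigma^{1/2}\big((\bX^*\bX-z)^{-1}-\Pi(z)\big)\Sigma^{1/2}.
\]
If $\|Q\|\le1$, then $\eta\Sigma^{-1/2}Q\Sigma^{-1/2}$ is admissible. Theorem~\ref{thm:add}.(i) now gives \eqref{eq:weighted} with $\eta$ in place of $|z_-|$.

By \eqref{eq:deriv}, the derivative of $\cE_n(-z\Sigma^{-1})$ in $z$ is $-n(\wh s_n(z)-s_n(z))$. Consequently
\[
\Im\cE_n(-z\Sigma^{-1})=n\int\arg(x-z)\,(\wh\mu_n-\mu_n)(\de x),
\]
since both sides have the same derivative in $\eta$ and vanish as $\eta\to\infty$. Theorem~\ref{thm:add}.(ii) gives
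\begin{equation}\label{eq:arg}
\P\Big(n\Big|\int\arg(x-z)\,(\wh\mu_n-\mu_n)(\de x)\Big|>C(\log(n+1)+t)\Big)\le e^{-t}.
\end{equation}

\paragraph{Part II: Infinite dimension.} Keep the first $m$ coordinates and let $m\to\infty$. The truncated $\bX^*\bX$ converges almost surely in trace norm. The truncated solutions $s$ of \eqref{eq:mp} satisfy $\Im s\ge\eta|s|^2$ and $|1+n\sigma_js|\ge\eta/|z|$, the latter because $\Im(zs)\ge0$. Multiply \eqref{eq:mp} by $s$ and use dominated convergence. Every limit point is then nonzero, lies in $\C_+$ and solves \eqref{eq:mp}, so it equals $s_n(z)$. It follows that the truncated $\mu_n$ converges weakly, and the truncated $\Pi(z)+z^{-1}$ converges in trace norm. By Fatou's lemma, both conclusions of Part~I hold for $d=\infty$.

\paragraph{Part III: The negative half-line.} Let $f(z)$ be the trace in \eqref{eq:weighted}, with $\|Q\|\le1$. It is holomorphic off $[0,\infty)$; when $\Re z<0$ we use $\Re s_n(z)>0$. By conjugation, $\|f(z)\|_{L^p}\le Cp/|\eta|$ in both half-planes. This proves \eqref{eq:weighted} unless $z=-2\rho+\iu\eta$ with $\rho>0$ and $|\eta|\le\rho/2$. In that case let $P(\zeta)=\rho^2-(\zeta+2\rho)^2$. On the circle $|\zeta+2\rho|=\rho$ we have $|P(\zeta)|=2\rho|\Im\zeta|$, while $P(z)\ge\rho^2$. Cauchy's formula for $Pf$ and Minkowski's inequality give $\|f(z)\|_{L^p}\le4Cp/\rho$, and $|z_-|\le3\rho$. This proves \eqref{eq:weighted}, and $Q=I$ gives \eqref{eq:local}.

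\paragraph{Part IV: All intervals.} Take $z=x_0\pm\eps+\iu\eps^2$ in \eqref{eq:arg} and let $\eps\downarrow0$. Then $-\arg(x-z)/\pi$ tends to the indicator of $(-\infty,x_0]$ or of $(-\infty,x_0)$, respectively. By Fatou's lemma, the bound in \eqref{eq:kol} holds with probability $1-e^{-t}$ for each fixed half-line. Apply it with $t+\log(2n)$ in place of $t$ to the open and closed half-lines ending at $F^{-1}(j/n)$, $1\le j<n$. By monotonicity, the discrepancy of any half-line exceeds the largest of these by at most $1/n$. Every interval is a difference of two half-lines, so \eqref{eq:kol} follows.\qed

\section{Proofs for the interpolation}\label{app:path}

\subsection{One step of the path}\label{app:step}
Suppose $\ell_n\ge2$. Since $\tau_k\ge\ell_k$ and $\ell_k/\ell_n=\tau_k/\tau_n$, we have for $c>0$
\begin{equation}\label{eq:sums}
\sum_{k=j+1}^n\frac1{\tau_k}\le1+\log\frac{\tau_j}{\tau_n},\qquad
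\sum_{k=1}^n\frac1{\tau_k}\Big(\frac{\tau_n}{\tau_k}\Big)^c=\ell_n^c\sum_{k=1}^n\frac{\ell_k^{-c}}{\tau_k}\le1+\frac1c.
\end{equation}
For $0\le k\le n$, define
\[
\bar K_k=\delta(A_k+W_k)^{-1},\qquad \bar e_k=\Tr\bar K_k+\delta-1,\qquad \bar r_k=\tau_k\|\bar K_k\|_F^2.
\]
Here the bar is only a label. Since $1-\delta=\delta g$, we have $Y_k=\theta\tau_k\bar e_k$.

Now fix $1\le k\le n$, and abbreviate $m=n-k$, $\tau=\tau_k$, $\ell=\ell_k$ and $\bz=\bz_k$. The following quantities are $\cF_{k-1}$-measurable, and carry the index $k$ when needed:
\begin{gather*}
H=A_k+W_{k-1},\qquad K=\delta H^{-1},\qquad e=\Tr K+\delta-1,\qquad S=\|K\|_F^2,\\
r=\tau S,\qquad b=\frac{\Tr K^*BK}{|\delta|\theta},\qquad \eps=S+|e|^2.
\end{gather*}
The new observation enters through
\[
\xi=\bz^*K\bz-\Tr K,\qquad \chi=\xi+e,\qquad 1+\chi=\delta(1+\bz^*H^{-1}\bz)\ne0.
\]
By Assumption~\ref{as:q}, $\E_{k-1}\chi=e$ and $\E_{k-1}|\chi|^2\le C\eps$.

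\paragraph{Updates.} Since $-\Im H\succeq v_k$,
\[
\|K\|,\ \|\bar K_k\|\le\frac1{\theta\tau}=\frac1{\sqrt{\tau\ell}}\le\frac1\ell\le\frac12.
\]
The resolvent identity and the Sherman--Morrison formula give
\begin{equation}\label{eq:update}
\bar K_{k-1}=K(I+K)^{-1},\qquad \bar K_k=K-J,\qquad J=\frac{K\bz\bz^*K}{1+\chi}.
\end{equation}
The matrix $J$ has rank at most one, so $\|J\|_F=\|J\|\le2/(\theta\tau)$.

\paragraph{A priori bounds.} We have $-\Im H=B+m|\delta|\theta$ and $\Tr H^{-1}=g+e/\delta$. Take the trace in \eqref{eq:ward} and divide by $\Im g=\theta/|\delta|$. Using also $B\succeq v$, we obtain
\begin{equation}\label{eq:wardtr}
|b+mS-1|\le|e|/\theta,\qquad \tau_nS\le b,\qquad r\le1+|e|/\theta.
\end{equation}
The same argument gives $\bar r_j\le1+|Y_j|/\ell_j$ for $0\le j\le n$. As $K=(I+K)\bar K_{k-1}$, it follows that $S\le3(1+|Y_{k-1}|/\ell)/\tau$. Moreover $e-\bar e_{k-1}=\Tr K^2(I+K)^{-1}$. Hence
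\begin{equation}\label{eq:apriori}
|e-\bar e_{k-1}|\le2S,\qquad |e|\le\frac{C(1+|Y_{k-1}|)}{\theta\tau},\qquad \eps\le\frac C\tau\Big(1+\frac{|Y_{k-1}|^2}{\ell}\Big).
\end{equation}

\paragraph{Ratios of quadratic forms.} Let $N$ be $\cF_{k-1}$-measurable and $V=\bz^*N\bz/(1+\chi)$. If $|V|\le\nu$ and $\|N\|_F\le\nu\sqrt S$ for a number $\nu$, then
\begin{equation}\label{eq:ratio}
\E_{k-1}V=(1-e)\Tr N+O(\nu\eps),\qquad \E_{k-1}|V-\Tr N|^2\le C\nu^2\eps.
\end{equation}
Both bounds follow from Cauchy--Schwarz and the identities $V=\bz^*N\bz-\chi V=(1-\chi)\bz^*N\bz+\chi^2V$. No lower bound on $|1+\chi|$ is needed.

\paragraph{The determinant.} Integrating the derivative of $\cL$ along segments gives
\[
\cL(H+\bz\bz^*)-\cL(H)=\log(1+\bz^*H^{-1}\bz),\qquad \cL(H+\delta)-\cL(H)=\Tr\log(I+K).
\]
The arguments of $1+\bz^*H^{-1}\bz$ and $\delta$ lie in $[0,\pi)$ and $(-\pi,0)$, so their logarithms add up to $\log(1+\chi)$. Telescoping $\cL(A_k+W_k)$ and using $1-\delta=\Tr K-e$, we find
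\begin{equation}\label{eq:tele}
\cE_n(A)=\sum_{k=1}^n\Delta_k,\qquad \Delta_k=\log(1+\chi)-e+\Tr\big[K-\log(I+K)\big].
\end{equation}

\subsection{Proof of Proposition~\ref{prop:short}}
\paragraph{Part I: The trace.} By \eqref{eq:update}, $Y_k=\theta\tau(e-\Tr J)$. Apply \eqref{eq:ratio} with $N=K^2$ and $\nu=2/(\theta\tau)$. Since $e-\Tr K^2=\bar e_{k-1}+O(S/(\theta\tau))$, we get
\[
\E_{k-1}Y_k=\theta\tau\big(\bar e_{k-1}+e\Tr K^2\big)+O(\eps).
\]
By \eqref{eq:wardtr} and \eqref{eq:apriori}, $\theta\tau|e\Tr K^2|\le\theta|e|r\le\theta|\bar e_{k-1}|+2\eps$. As $\tau_{k-1}=\tau+1$, we conclude that
\[
|\E_{k-1}Y_k|\le|Y_{k-1}|+C\eps_k,\qquad \E_{k-1}|Y_k-\E_{k-1}Y_k|^2\le C\eps_k,\qquad |Y_k-\E_{k-1}Y_k|\le4.
\]
The function $f(y)=\exp\sqrt{1+|y|^2}$ increases with $|y|$. Its logarithm is $1$-Lipschitz, and its Hessian has norm at most $2f$. Taylor's formula at $\E_{k-1}Y_k$ thus gives $\E_{k-1}f(Y_k)\le e^{C\eps_k}f(Y_{k-1})$. Hence $f(Y_k)\exp(-C\sum_{i=j+1}^k\eps_i)$ is a supermartingale for $k\ge j$.

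As long as $|Y_j|,\dots,|Y_{k-1}|\le u$, the bounds \eqref{eq:apriori} and \eqref{eq:sums} give
\begin{equation}\label{eq:budget}
\sum_{i=j+1}^k\eps_i\le C\big(1+\log(\tau_j/\tau_n)+u^2/\ell_n\big),
\end{equation}
and $u^2/\ell_n\le u/C_1$. Stopping at the first $k\ge j$ with $|Y_k|>u$ proves \eqref{eq:shortY} when $C_1$ is large enough.

\paragraph{Part II: The determinant.} For every complex $\chi\ne-1$,
\[
|\Im\log(1+\chi)|\le\min(\pi,C|\chi|),\qquad |\Im\log(1+\chi)-\Im\chi|\le C|\chi|^2.
\]
The last trace in \eqref{eq:tele} is $\cF_{k-1}$-measurable and has modulus at most $S$. Hence $\Im\Delta_k$ has conditional mean and variance $O(\eps_k)$, and differs from its conditional mean by at most $2\pi$. It follows that $\exp\sum_{i\le k}(\pm\Im\Delta_i-C\eps_i)$ is a supermartingale for either sign. On the event $\max_k|Y_k|\le u$, the bound \eqref{eq:budget} holds with $j=0$, and $\tau_0/\tau_n\le n+1$. Markov's inequality and \eqref{eq:shortY} now give \eqref{eq:shortE}, after enlarging $C_1$.\qed

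\subsection{Proof of Proposition~\ref{prop:long}}
We differentiate \eqref{eq:tele} along $A+tQ$, which lies in $\cD$ for complex $|t|<1$. Note that $\delta(t)=\delta_n(A+tQ)$ moves with $t$. A dot denotes the derivative at $t=0$.

\paragraph{Part I: Consequences of the hypothesis.} The functions $g(t)$ and $-\delta(t)$ map the unit disk holomorphically into $\C_+$. So does $1+\bz^*H(t)^{-1}\bz$, unless $\bz=0$. Any such map $f$ satisfies $|\dot f|\le2\Im f(0)$ by the Schwarz--Pick lemma. Therefore
\begin{equation}\label{eq:pick}
\dot\delta/\delta=\theta h\ \text{ with }|h|\le2,\qquad\text{and}\qquad \Big|\frac{\dot\chi}{1+\chi}\Big|\le4.
\end{equation}
For $|t|\le1/2$, consider the path of $(n,A+tQ,v/2)$. By Harnack's inequality, $\Im g(t)$ and $|\Im\delta(t)|$ are within a factor $3$ of their values at $0$. Since $\theta^2=|\Im\delta|\Im g$, this gives $\theta(t)\le3\theta$ and $\ell_k(t)\ge\ell_k/9\ge2$. In particular $\theta(t)\tau_k(t)\ge\theta\tau_k/27$. Now \eqref{eq:apriori} and \eqref{eq:H} give $\|e_k(t)\|_{L^p}\le Cap/(\theta\tau_k)=Cap\,\theta/\ell_k$. Cauchy's formula gives the same bound for $\dot e_k$. Since $a\le\ell_k^{1/4}$, the $\cF_{k-1}$-measurable variable
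\[
\gamma_k=1+\ell_k^{3/4}(|e_k|+|\dot e_k|)/\theta
\]
satisfies $\|\gamma_k\|_{L^p}\le Cp$ for all $p\ge1$.

We write $O_*(x)$ for a quantity of modulus at most $C\gamma_k^Cx$. From the definition of $\gamma_k$ and \eqref{eq:wardtr},
\begin{equation}\label{eq:star}
\frac{|e|+|\dot e|}{\theta}+(r-1)_+=O_*(\ell^{-3/4}),\qquad |e|+|\dot e|=O_*(\tau^{-1/2}\ell^{-1/4}),\qquad \eps=O_*(\tau^{-1}).
\end{equation}
By \eqref{eq:sums}, terms of the form $O_*(\ell^{-c}/\tau)$ or $O_*((\tau_n/\tau)^c/\tau)$ with fixed $c>0$ have a sum over $k$ that is $O(1)$ in $L^1$.

\paragraph{Part II: The derivative of the resolvent.} We claim that
\begin{equation}\label{eq:Kdot}
\|\dot K\|_F\le C\|K\|_F,\qquad
\|K\|_F\|\dot K\|_F\le\frac{C\sqrt{r|1-r|}}{\tau}+O_*\Big(\frac{\ell^{-3/8}+(\tau_n/\tau)^{1/2}}{\tau}\Big).
\end{equation}
Differentiating $K=\delta(A+tQ+W_{k-1}+m\delta)^{-1}$ gives
\[
\dot K=\theta hD-N,\qquad D=K-mK^2,\qquad N=KQK/\delta.
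\]
We first bound $N$. Put $P=K^*BK/|\delta|$ and $\tilde P=KBK^*/|\delta|$. By \eqref{eq:ward}, both matrices have trace $\theta b$ and lie between $0$ and $|\delta|\Im H^{-1}$. The latter has operator norm at most $1/(\theta\tau)$ and squared Frobenius norm at most $S$. Hence $\|P\|_F^2,\|\tilde P\|_F^2\le\min(S,b/\tau)$. H\"older's inequality for Schatten norms and \eqref{eq:cs} give
\[
\|N\|_F^2\le\|P\|_F\|\tilde P\|_F\le\min(S,b/\tau),\qquad |\Tr N|\le\theta b.
\]
Since $m\theta\|K\|\le1$, we also have $\theta\|D\|_F\le2\sqrt S$. This proves the first bound in \eqref{eq:Kdot}.

For a sharper bound on $D$, write $\delta^*$ for the conjugate of $\delta$. Multiplied by $2\iu|\delta|^2$, the identity \eqref{eq:ward} reads $\delta^*K-\delta K^*=2\iu|\delta|P+m(\delta^*-\delta)K^*K$. Rearranging,
\[
(\delta^*-\delta)D=(K^*-K)\big(\delta+m(\delta^*-\delta)K\big)+2\iu|\delta|P.
\]
As $|\delta^*-\delta|=2|\delta|\theta$, we get $\theta\|D\|_F\le\frac32\|K-K^*\|_F+\|P\|_F$. Next, by $\tau=m+\tau_n$ and \eqref{eq:wardtr},
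\[
\tfrac12\tau\|K-K^*\|_F^2=\tau(S-\Re\Tr K^2)\le mS-m\Re\Tr K^2+2\tau_nS\le|1-m\Tr K^2|+b+|e|/\theta.
\]
The first term on the right need not be small, but its product with $h$ is controlled. Indeed,
\[
\dot e=\Tr\dot K+\dot\delta=\theta h\,(1+e-m\Tr K^2)-\Tr N,
\]
so that $|h|\,|1-m\Tr K^2|\le b+|\dot e|/\theta+2|e|$. Combining these bounds with \eqref{eq:star} yields
\[
\tau\|\dot K\|_F^2\le Cb+O_*(\ell^{-3/4}).
\]
Finally, $b\le1-r+r\tau_n/\tau+|e|/\theta$ by \eqref{eq:wardtr}. Multiplying by $\tau S=r$ and taking square roots proves the second bound in \eqref{eq:Kdot}.

\paragraph{Part III: The logistic equation.} We show that
\begin{equation}\label{eq:logsum}
\E\sum_{k=1}^n\frac{\sqrt{r_k|1-r_k|}}{\tau_k}\le C.
\end{equation}
Let $\lambda=\Tr K^*K^2$, so that $|\lambda|\le S/(\theta\tau)=S/\sqrt{\tau\ell}$. Expanding the two identities in \eqref{eq:update},
\[
\bar r_{k-1}=r+S-2\tau\Re\lambda+O(S/\ell),\qquad \bar r_k=r-2\tau\Re\Tr K^*J+\tau\|J\|_F^2.
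\]
We have $\Tr K^*J=\bz^*KK^*K\bz/(1+\chi)$, and \eqref{eq:ratio} applies to it with $\nu=2/(\tau\ell)$. Since $\tau|e\lambda|\le S|e|/\theta$, the bounds \eqref{eq:star} give
\[
\tau\E_{k-1}\Tr K^*J=\tau\lambda+O_*(\ell^{-3/4}/\tau),\qquad \E_{k-1}|\tau\Tr K^*J|^2=O_*(1/(\tau\ell)).
\]
Next, $\|J\|_F^2=\|K\bz\|^2\|K^*\bz\|^2/|1+\chi|^2$. Each factor in the numerator has conditional mean $S$ and conditional variance at most $CS/(\tau\ell)$. We use this formula on $\{|\chi|\le\ell^{-1/3}\}$, noting that $\ell^{-1/3}\le1/2$. The complement has conditional probability at most $C\eps\ell^{2/3}$, and there we use $\tau\|J\|_F^2\le4/\ell$. This gives
\[
\tau\E_{k-1}\|J\|_F^2\le r^2/\tau+O_*(\ell^{-1/3}/\tau),\qquad \E_{k-1}(\tau\|J\|_F^2)^2=O_*(1/(\tau\ell)).
\]
The terms in $\lambda$ cancel in the difference $\E_{k-1}\bar r_k-\bar r_{k-1}$, and we arrive at
\begin{equation}\label{eq:logistic}
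\begin{aligned}
\E_{k-1}\bar r_k-\bar r_{k-1}&\le-r(1-r)/\tau+O_*(\ell^{-1/3}/\tau),\\
\E_{k-1}|\bar r_k-r|^2+|\bar r_{k-1}-r|^2&=O_*(1/(\tau\ell)).
\end{aligned}
\end{equation}

For $x\ge0$, define
\[
\Psi_k(x)=\int_0^x\big(u|1-u|+\ell_k^{-1/3}\big)^{-1/2}\de u.
\]
Then $0\le\Psi_k\le\Psi_{k-1}$ and $0<\Psi_k'\le\ell^{1/6}$, and $\Psi_k'$ is Lipschitz with constant $C\ell^{1/2}$. The inequality $x/\sqrt{x+y}\ge\sqrt x-\sqrt y$ and \eqref{eq:star} give
\[
\Psi_k'(r)\,r(1-r)\ge\sqrt{r|1-r|}-\ell^{-1/6}-2\ell^{1/6}r(r-1)_+=\sqrt{r|1-r|}+O_*(\ell^{-1/6}).
\]
Expand both $\Psi_k(\bar r_k)$ and $\Psi_k(\bar r_{k-1})$ around $r$, and use \eqref{eq:logistic}. We obtain
\[
\E_{k-1}\Psi_k(\bar r_k)-\Psi_{k-1}(\bar r_{k-1})\le-\frac{\sqrt{r|1-r|}}{\tau}+O_*\Big(\frac{\ell^{-1/6}}{\tau}\Big).
\]
Since $Y_0=0$, we have $\bar r_0\le1$ and $\Psi_0(\bar r_0)\le\pi$. Taking expectations and summing over $k$ proves \eqref{eq:logsum}. Together with \eqref{eq:Kdot}, it gives
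\begin{equation}\label{eq:key}
\E\sum_{k=1}^n\big(\|K_k\|_F\|\dot K_k\|_F+\|\dot K_k\|_F^2\big)\le C.
\end{equation}

\paragraph{Part IV: Summing the increments.} By \eqref{eq:deriv} and \eqref{eq:tele}, $U_n^Q(A)=\sum_k\dot\Delta_k$, where
\[
\dot\Delta_k=\dot\xi-\frac{\chi\dot\chi}{1+\chi}+\Tr\big[\dot KK(I+K)^{-1}\big],\qquad \dot\xi=\bz^*\dot K\bz-\Tr\dot K,\qquad \dot\chi=\dot\xi+\dot e.
\]
The $\dot\xi_k$ are martingale differences with conditional variances at most $C\|\dot K_k\|_F^2$. By \eqref{eq:key}, their sum is $O(1)$ in $L^2$. The last term has modulus at most $2\|K\|_F\|\dot K\|_F$, so its sum is $O(1)$ in $L^1$. For the middle term, separate the cases $|\chi|\le1/2$ and $|\chi|>1/2$, and use \eqref{eq:pick} in the second:
\[
\Big|\frac{\chi\dot\chi}{1+\chi}\Big|\le2|\chi||\dot\chi|+2^{q+1}|\chi|^q.
\]
Assumption~\ref{as:q}, Cauchy--Schwarz, \eqref{eq:star} and \eqref{eq:Kdot} give
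\[
\E_{k-1}|\chi||\dot\chi|\le C\|K\|_F\|\dot K\|_F+O_*(\ell^{-1/4}/\tau),\qquad
\E_{k-1}|\chi|^q=O_*(\tau^{-q/2})=O_*(\ell^{-(q-2)/2}/\tau).
\]
Since $q>2$, the expectations of both have bounded sums. None of the constants depends on $a$.\qed

\subsection{Proof of Theorem~\ref{thm:add}}\label{app:add}
\paragraph{Part I: Proof of (ii).} Put $u=2(C_1+C_1\log(n+1)+t+\log3)$, and apply Lemma~\ref{lem:raise} with $L=C_1u$. If $d\le L$, we are done. Otherwise the path of $(n,A',y)$ has $\ell_n=L$ and $|Y_n|=|U_n^{yI}(A')|$. By \eqref{eq:shortE}, $|\Im\cE_n(A)|\le(6+2\pi C_1)u$ with probability at least $1-e^{-t}$.

\paragraph{Part II: Proof of (i) for scalar weights.} Let $L\ge C_1$ be a constant chosen below, and set $a=3C_0L$. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\P\big(|U_n^{vI}(A)|>3L\big)\le1/8
\end{equation}
for all $A\in\cD$, all $0<v\le\lambda_{\min}(B)$, and all families satisfying Assumption~\ref{as:q} with the given $q,C_{\bx}$. For $n=0$ the error vanishes. Suppose \eqref{eq:ind} holds for all smaller sample sizes. Then Lemma~\ref{lem:jn} gives \eqref{eq:H}.

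By Lemma~\ref{lem:raise}, we may assume $d>L$. In that case
\[
|U_n^{vI}(A)|\le2L+|U_n^{(v+y)I}(A')|=2L+|Y_n|
\]
for the path of $(n,A',v+y)$, which has $\ell_n\ge L$. Let $j$ be the largest index with $\ell_j\ge a^4$, and let $j=0$ if there is none. Then $\E|Y_j|\le C_2$. This is trivial for $j=0$, and otherwise follows from Proposition~\ref{prop:long} applied to the initial segment ending at $j$, with $Q=v_jI$. If $j<n$, then $\ell_j\le\ell_{j+1}+1\le a^4+1$. In all cases, therefore, $\tau_j/\tau_n=\ell_j/\ell_n\le a^4+1$. Markov's inequality and \eqref{eq:shortY} with $u=L/C_1$ give
\[
\P(|Y_n|>L)\le\frac1{16}+\exp\Big(16C_2+C_1+C_1\log\big((3C_0L)^4+1\big)-\frac{L}{2C_1}\Big).
\]
The constants $C_0,C_1,C_2$ do not depend on $L$. We can thus fix $L=L(q,C_{\bx})$ so that the right side is at most $1/8$. This closes the induction.

\paragraph{Part III: Proof of (i) for general weights.} By Part~II and Lemma~\ref{lem:jn}, \eqref{eq:H} holds for every $n$ with a fixed $a=a(q,C_{\bx})$. Apply Lemma~\ref{lem:raise} with $a^4$ in place of $L$. If $d>a^4$, apply Proposition~\ref{prop:long} to $(n,A',y)$ with the weights $Q$ and $yI$. In either case $\E|U_n^Q(A)|\le2a^4+2C_2$, for all $n$, all $A\in\cD$ and all admissible $Q$. Markov's inequality and Lemma~\ref{lem:jn} with $\Gamma=16(a^4+C_2)$ complete the proof.\qed

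\end{document}
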